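# Every stable model category is Quillen equivalent to a spectral one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every stable model category is Quillen equivalent to a proper model category enriched over symmetric spectra. No cofibrant generation, properness or set of generators is assumed. More precisely, every locally small, complete and cocomplete stable ∞-category has such a model, and any two of its stable models are Quillen equivalent. The model we construct has a universal property that extends Lenhardt's universal property of spectra.

## 1. Introduction

Write $D_\infty$ for the ∞-category underlying a model category $D$. Let $\mathrm{Sp}^{\mathbb N}$ and $\mathrm{Sp}^\Sigma$ be the stable model categories of sequential and symmetric spectra of simplicial sets, and let $\mathrm{Sp}$ be the ∞-category of spectra. A *spectral* model category is an $\mathrm{Sp}^\Sigma$-model category. It is in particular simplicial.

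### Known results

Lenhardt [Len, Theorems 1.2 and 1.3], refining Schwede and Shipley [SS1], proved two statements about an arbitrary stable model category $D$. First, evaluation at the sphere spectrum $\mathbb S$ identifies the homotopy category of left Quillen functors $\mathrm{Sp}^{\mathbb N}\to D$ with $\mathrm{Ho}(D)$. Second, $\mathrm{Ho}(D)$ is a closed module over the stable homotopy category. Analogues for ∞-categories are due to Lurie [HA, §§1.4.4, 4.8.2].

At the level of the model categories themselves, the best results known to me all need a smallness hypothesis.

* A stable model category is Quillen equivalent to a spectral one if it is simplicial, proper and cofibrantly generated [SS2, 3.8.2]. The same holds if it is left proper and cellular [Du1, Ho2], or Quillen equivalent to a combinatorial one [Du3]. Dugger calls it "a worthwhile challenge" to obtain spectral enrichments in complete generality [Du3, §1].
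* Hovey asked whether every model category is Quillen equivalent to a simplicial one [Ho1, Chapter 8]. The answers in [Du1, Du2, RSS, RR] assume cofibrant generation, also in the stable case.
* Combinatorial model categories are classified by presentable ∞-categories, by work of Dugger, Lurie and Pavlov [Du2, HTT, Pav]. Arakawa [Ara] recently proved the monoidal version, again in the combinatorial setting.

### New results

Call a functor $N\to D$ between model categories *pre-Quillen* if it preserves small colimits, cofibrations and trivial cofibrations. If $N$ is locally presentable, these are exactly the left Quillen functors. Let $Q(N,D)$ be the category of pre-Quillen functors. Let $W$ be the class of natural weak equivalences, meaning transformations that are weak equivalences on cofibrant objects. Write $\mathrm{Fun}^{cc}$ for functors preserving small colimits. A *bicomplete* ∞-category is a locally small one with all small limits and colimits.

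**Theorem A.** *Let $\mathcal C$ be a bicomplete stable ∞-category. There is a proper spectral model category $N$ with $N_\infty\simeq\mathcal C$ such that the following hold for every stable model category $D$.*

1. *Passing to derived functors gives an equivalence of ∞-categories*
$$Q(N,D)[W^{-1}]\simeq \mathrm{Fun}^{cc}(\mathcal C,D_\infty).$$
2. *Let $F\in Q(N,D)$, and suppose that $\mathbf LF$ has a right adjoint. Then there are a stable model category $E$ and left Quillen functors $N\xrightarrow{\lambda}E\xleftarrow{\iota}D$ such that $\iota$ is a Quillen equivalence and $\mathbf L\lambda\simeq\mathbf L\iota\circ\mathbf LF$.*

*For $\mathcal C=\mathrm{Sp}$ one can take $N=\mathrm{Sp}^\Sigma$.*

**Corollary B.**

1. *Every stable model category $D$ admits left Quillen equivalences $D\to E\leftarrow N$ with $N$ proper and spectral.*
2. *The assignment $D\mapsto D_\infty$ is a bijection from Quillen equivalence classes of stable model categories to equivalence classes of bicomplete stable ∞-categories.*
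3. *For stable model categories $D,D'$, every left adjoint $D_\infty\to D'_\infty$ is induced by a zigzag of left Quillen functors $D\xrightarrow{\sim}E\xleftarrow{\sim}N\to E'\xleftarrow{\sim}D'$, in which the marked arrows are Quillen equivalences.*
4. *For $D$ stable and $\mathcal V=\mathrm{Sp}^{\mathbb N}$ or $\mathrm{Sp}^\Sigma$, evaluation at $\mathbb S$ gives an equivalence $Q(\mathcal V,D)[W^{-1}]\simeq D_\infty$.*

Lenhardt's first statement is B(4) for $\mathrm{Sp}^{\mathbb N}$, on homotopy categories. Theorem A(1) extends it from spectra to every bicomplete stable homotopy theory. Corollary B(1) lifts his second statement from homotopy categories to model categories, and it answers Hovey's question for stable model categories.

As in [Len], and unlike in [Ho1], factorizations need not be functorial. I do not claim that $N$ or $E$ has functorial factorizations, even if $D$ does. The unstable case of Hovey's question is not addressed.

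The proof follows Dugger's plan of presenting a homotopy theory by generators and relations [Du2], but with a proper class of generators. There are two new ingredients. The first is a presentation by a large *inverse* category (§3), which allows stable frames to be chosen by induction (§5). The second is a model structure on a comma category, which compensates for a missing right adjoint (§7).

## 2. Conventions and quoted results

We use Grothendieck universes. Fix an inaccessible cardinal $\kappa$, and call a set *small* if it has cardinality less than $\kappa$. Model categories are locally small and have small limits and colimits. Model categories and bicomplete ∞-categories have at most $\kappa$ objects up to isomorphism or equivalence; that is, their objects form a class. Two auxiliary model categories, $\widehat P$ and $D^{\mathcal A}$, are exempt from the size restrictions.

We write $\mathcal S$ for spaces, $\mathrm{Map}$ for mapping spaces, $\mathrm{map}$ for mapping spectra and $[-,-]$ for homotopy classes. A hat indicates the next universe. We use the following results.

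**(F1)** [Cis, Chapter 7] The ∞-category $D_\infty$ is bicomplete. It is also the localization of the subcategory of fibrant objects, and of the subcategory of cofibrant objects. Homotopy limits and colimits compute its limits and colimits. In particular, the limit of a Reedy fibrant diagram on a small inverse category is a limit in $D_\infty$. A Quillen adjunction induces an adjunction of ∞-categories, which is an equivalence exactly for Quillen equivalences. A pointed $D$ is stable if and only if $D_\infty$ is stable [HA, 1.4.2.27].

**(F2)** If $M$ is proper and $A\to Y$ is a map in $M$, then $(A/M/Y)_\infty\simeq A/M_\infty/Y$. Here $A/M/Y$ is the category of factorizations of the map. This follows from [Cis, 7.6.13], which treats slices over fibrant objects, from the invariance of slices of proper model categories under weak equivalence [Rez, §2], and from the duals of these.

**(F3)** [Cis, 7.5.6 and 7.6.15, dualized] Let $\mathcal B$ be a category of cofibrant objects in Brown's sense, and let $\mathcal G$ be an ∞-category with finite colimits. Let $f:\mathcal B\to\mathcal G$ preserve the initial object and pushouts along cofibrations. Suppose that $f$ inverts exactly the weak equivalences, and that every map $fX\to t$ is equivalent under $fX$ to the image of a map $X\to Y$. Then $\mathcal B[W^{-1}]\simeq\mathcal G$.

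**(F4)** [HA, 1.4.2.23] For $\mathcal D$ stable, $\Omega^\infty$ identifies exact functors $\mathcal D\to\mathrm{Sp}$ with left exact functors $\mathcal D\to\mathcal S$. In particular, $d\mapsto\mathrm{map}(-,d)$ is fully faithful.

**(F5)** [HSS] The model category $\mathrm{Sp}^\Sigma$ is proper, combinatorial and monoidal. Its generating cofibrations and trivial cofibrations have finitely presentable domains. Projective model structures on diagrams in it present the ∞-categories of diagrams of spectra [HA, 1.3.4.25].

**(F6)** [Len, §§3, 5, 6] A *frame* in a pointed model category $D$ is a Reedy cofibrant cosimplicial object whose structure maps are weak equivalences. There is a left Quillen endofunctor $\Sigma$ of $D^\Delta$ which preserves frames, with $(\Sigma X)^0=X^1/(X^0\vee X^0)$. Left Quillen functors $\mathrm{Sp}^{\mathbb N}\to D$ are equivalent to *stable frames*, that is, sequences of frames $X_n$ with weak equivalences $\Sigma X_{n+1}\to X_n$. The value at $\mathbb S$ is $X_0^0$. Natural weak equivalences correspond to levelwise weak equivalences.

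**Lemma 2.1.** *In a proper stable model category $M$, let $i:A\to B$ be a cofibration with cofibre $C$, and let $q:X\to Y$ be a fibration with fibre $K$. If $[\Sigma^nC,K]=0$ for all $n\in\mathbb Z$, then $i$ has the left lifting property against $q$.*

*Proof.* By properness, $C$ and $K$ are the cofibre and fibre in $M_\infty$. The map
$$\mathrm{map}(B,X)\to\mathrm{map}(A,X)\times_{\mathrm{map}(A,Y)}\mathrm{map}(B,Y)$$
has fibre $\mathrm{map}(C,K)=0$, so it is an equivalence. Each lifting problem therefore has a solution $B\to X$ in $A/M_\infty/Y$. In $A/M/Y$ the object $B$ is cofibrant and $X$ is fibrant, so (F2) gives a strict solution. ∎

## 3. Presentations by large inverse categories

A *ranked category* is an ordinary category $\mathcal A$ with a degree function $\mathrm{ob}\,\mathcal A\to\kappa$ such that nonidentity morphisms strictly lower degree and each full subcategory $\mathcal A_{<\alpha}$, for $\alpha<\kappa$, is small.

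Put $y_a=\mathcal A(-,a)$. A presheaf of sets is *free* if it is a small coproduct of representables. It is *petty* [Fr] if it is a quotient of a free presheaf. It is *small* if it is a coequalizer of two maps between free presheaves. Equivalently, a small presheaf is the left Kan extension of a presheaf of small sets on some $\mathcal A_{<\alpha}$. Small presheaves are closed under small colimits.

Fix a bicomplete stable ∞-category $\mathcal C$.

**Definition 3.1.** A *presentation* of $\mathcal C$ is a functor $p:\mathcal A\to\mathcal C$ from a ranked category such that:

* **(P1)** small presheaves of sets on $\mathcal A$ are closed under small limits;
* **(P2)** the presheaf $[p(-),c]$ is small for every $c\in\mathcal C$;
* **(P3)** the functor $h:\mathcal C\to\mathrm{Fun}(\mathcal A^{op},\mathrm{Sp})$ given by $h(c)=\mathrm{map}(p(-),c)$ is fully faithful.

For example, $\mathbb S:\ast\to\mathrm{Sp}$ is a presentation.

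**Theorem 3.2.** *Every bicomplete stable ∞-category has a presentation.*

The proof occupies the rest of this section.

### The construction

A *weight* on a ranked category is a covariant functor to small sets that is empty in all sufficiently high degrees. We regard weights as objects of $\mathrm{Fun}(\mathcal A,\mathcal S)$. If a weight is empty in degrees $\ge\alpha$, then maps out of it depend only on restrictions to $\mathcal A_{<\alpha}$.

Put $z^a=\mathcal A(a,-)$, and let $\partial^a\subset z^a$ be the complement of the identity. Every injection of weights is a transfinite composite of pushouts of maps $\partial^a\to z^a$: add the missing elements in order of degree. Pushouts of sets along injections, and increasing unions of sets, are also colimits in $\mathcal S$.

Given $p:\mathcal A\to\mathcal C$, put $H_c=\mathrm{Map}(c,p(-))$. Let $\varepsilon_a:z^a\to H_{pa}$ classify the identity of $pa$. A map $V\to H_c$ from a weight is the same as a cone with vertex $c$ on the diagram $\mathrm{el}(V)\to\mathcal A\to\mathcal C$, where $\mathrm{el}(V)$ is the category of elements.

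**Lemma 3.3.** *There are a ranked category $\mathcal A$, whose objects are the ordinals $j<\kappa$ with $\deg j=j$, and a functor $p:\mathcal A\to\mathcal C$ with the following properties.*

* **(A1)** *For every weight $V$ and every $x:V\to H_c$, there are an object $e$ with $pe=c$ and an injection $V\to z^e$ whose composite with $\varepsilon_e$ is homotopic to $x$.*
* **(A2)** *In $\mathrm{Fun}(\mathcal A,\mathcal S)$, the map $\partial^j\to H_{pj}$ has the right lifting property against all injections of weights that are empty in degrees $\ge j$.*

*Proof.* Suppose that $p$ has been constructed on $\mathcal A_{<j}$, as a map from the nerve to the quasicategory $\mathcal C$. Suppose also that a triple $(V,c,x)$ on $\mathcal A_{<j}$ has been selected.

Factor $x$ as $V\subset U\to H_c$ as follows. For each $e<j$ in increasing order, attach one cell $\partial^e\to z^e$ for each homotopy class of lifting problems against that map. These classes form a small set. Later attachments change nothing in degrees below $e$. Hence $U\to H_c$ has the right lifting property against every $\partial^e\to z^e$ with $e<j$, and so against all injections of weights on $\mathcal A_{<j}$.

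Adjoin an object $j$ with $\mathcal A(j,a)=U(a)$ for $a<j$, and with no other new morphism except its identity. On nerves, this attaches the cone $\mathrm{el}(U)^\triangleleft$ along $\mathrm{el}(U)$. Thus $U\to H_c$ extends $p$ with $pj=c$. Now (A2) holds at $j$, and (A1) holds for the selected triple. At limit stages take unions.

It remains to select the triples. On each $\mathcal A_{<\beta}$ there are at most $\kappa$ triples up to equivalence, and at least one. Enumerate them by $\kappa$, allowing repetitions. Fix a surjection $j\mapsto(\beta_j,\gamma_j)$ from $\kappa$ to $\kappa\times\kappa$ with $\beta_j\le j$. At stage $j$, select triple number $\gamma_j$ on $\mathcal A_{<\beta_j}$, extended by the empty set. Every triple is eventually selected. ∎

**Lemma 3.4.** *Let $x:V\to H_c$ be a map from a weight. The following presheaf is petty:*
$$X(j)=\{v:V\to z^j\ \mid\ \varepsilon_jv\simeq f^*x\text{ for some }f:pj\to c\}.$$

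*Proof.* Choose $u:V\to z^e$ as in (A1). Then $u\in X(e)$. Let $j>e$, and let $v\in X(j)$ with witness $f$. The map $v$ lands in $\partial^j$. Together with $f^*\varepsilon_e:z^e\to H_{pj}$, it forms a lifting problem of $u$ against $\partial^j\to H_{pj}$. By (A2) there is a map $z^e\to z^j$, that is, a morphism $j\to e$, carrying $u$ to $v$. So $X$ is generated by its elements of degree at most $e$, and these form a small set. ∎

### Proof of (P1)

A small limit of representables $y_{a_i}$ is the presheaf $j\mapsto\mathrm{Hom}(V,z^j)$, where $V$ is the set-valued colimit of the $z^{a_i}$. Let $c$ be the limit of $p$ over $\mathrm{el}(V)$, and let $x:V\to H_c$ be the limit cone. Every $v:V\to z^j$ then satisfies the condition of Lemma 3.4. So small limits of representables are petty.

The rest is formal; compare [Fr, DL]. A small limit of free presheaves is a small coproduct of limits of representables, so it is petty.

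*Claim.* If $Y$ is free and $Y\rightrightarrows X_i$ is a small family of pairs of maps to small presheaves, then their joint equalizer is petty.

To see this, write $X_i$ as a coequalizer of free presheaves $R_i\rightrightarrows Y_i$, and lift the given pairs to $Y_i$. An element of $Y$ lies in the joint equalizer exactly when, for every $i$, its two images in $Y_i$ are joined by a finite zigzag of elements of $R_i$. Fix a shape of zigzag for each $i$. Elements of $Y$ equipped with zigzags of these shapes form a small limit of free presheaves. There is a small set of choices of shapes, so the claim follows.

Now let $X=\lim X_i$ with each $X_i$ small. The product $\prod X_i$ is a quotient of $\prod Y_i$, so there is a surjection $Y\to\prod X_i$ with $Y$ free. By the claim, the preimage of $X$ is petty. Hence there is a surjection $Y'\to X$ with $Y'$ free. Cover $Y'\times Y'$ by a free presheaf and apply the claim again. This shows that $Y'\times_XY'$ is petty. Therefore $X$ is small.

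### Proof of (P2)

Put $X=[p(-),c]$. By (A1) with $V=\emptyset$, there is an $e$ with $pe=c$. Apply (A2) to $\emptyset\to z^e$. It shows that for $j>e$, every map $pj\to c$ is homotopic to the image of a morphism $j\to e$. So $X$ is petty.

Choose a surjection $\coprod_i y_{a_i}\to X$ from a free presheaf, given by maps $pa_i\to c$. Its kernel pair is the coproduct of the presheaves $y_{a_i}\times_Xy_{a_k}$. Each of these is the presheaf of Lemma 3.4 for the weight $z^{a_i}\sqcup z^{a_k}$, the object $pa_i\times_c pa_k$ and its two projections. So the kernel pair is petty, and $X$ is small.

### Proof of (P3)

Fix $c\in\mathcal C$ and a map $V\to H_c$ from a weight. Let $\mathcal X$ be the ∞-category of factorizations $V\to U\to H_c$ in which $U$ is a weight. Let $\mathcal R_V\subset\mathcal X$ be the full subcategory where $U$ is some $z^j$ and the corresponding map $c\to pj$ is an equivalence.

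*Claim.* The ∞-category $\mathcal R_V$ is weakly contractible.

By (A1), every object of $\mathcal X$ injects into an object of $\mathcal R_V$. In particular there is an object $U_*\in\mathcal R_V$ with $V\to U_*$ injective. By simplicial approximation, it suffices to show that every functor $U:K\to\mathcal R_V$ from a finite poset is nullhomotopic.

Put $U'=U\sqcup_VU_*$. This is a diagram in $\mathcal X$, and it receives transformations from $U$ and from the constant diagram $U_*$. Go through the elements $k\in K$ in a linear order refining the partial order. At step $k$, choose an injection $U'(k)\to R$ with $R\in\mathcal R_V$. Push out $U'$ along the left Kan extension of this map from $\{k\}$ to $K$. This replaces $U'(l)$ by $U'(l)\sqcup_{U'(k)}R$ for $l\ge k$ and leaves the other values unchanged. The new values are weights, because we push out along an injection. The value at $k$ is now $R$, and values treated earlier are unaffected.

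At the end $U'$ takes values in $\mathcal R_V$. The transformations $U\to U'\leftarrow U_*$ prove the claim.

Now consider restriction
$$p^*:\mathrm{Fun}(\mathcal C^{op},\widehat{\mathrm{Sp}})\to\mathrm{Fun}(\mathcal A^{op},\widehat{\mathrm{Sp}})$$
and its left adjoint $p_!$. The value $(p_!p^*T)(c)$ is the colimit of $T(pa)$ over the ∞-category $\mathcal I$ of maps $z^a\to H_c$. The claim for $V=z^a$ shows that $\mathcal R_\emptyset\subset\mathcal I$ is cofinal [HTT, 4.1.3.1]. The ∞-category $\mathcal R_\emptyset$ is weakly contractible, and on it the cocone $T(pa)\to T(c)$ consists of equivalences. So the counit $p_!p^*T\to T$ is an equivalence, and $p^*$ is fully faithful. Together with (F4), this proves (P3) and Theorem 3.2. ∎

## 4. The spectral model

Fix any presentation $p:\mathcal A\to\mathcal C$. Let $\widehat P$ be the category of presheaves of large symmetric spectra on $\mathcal A$, with the projective model structure. It is proper, stable and spectral, and $\widehat P_\infty\simeq\mathrm{Fun}(\mathcal A^{op},\widehat{\mathrm{Sp}})$. For a symmetric spectrum $K$, write $y_a\cdot K$ for the presheaf $j\mapsto\bigvee_{\mathcal A(j,a)}K$.

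Let $P\subset\widehat P$ be the full subcategory of those $X$ for which each presheaf $X_{n,m}$, of $m$-simplices in level $n$, is small. Colimits of symmetric spectra are computed on these pointed sets, and the terminal presheaf is small by (P1). Hence $P$ consists exactly of the left Kan extensions of presheaves $\mathcal A_{<\alpha}^{op}\to\mathrm{Sp}^\Sigma$. In particular, $P$ satisfies our size conventions. It is closed under small colimits and under tensors with objects of $\mathrm{Sp}^\Sigma$.

By (P1), $P$ is closed under small limits. For $K\in\mathrm{Sp}^\Sigma$ and $X\in P$, the presheaf $\mathrm{Hom}(K,X(-))$ is a small limit of the $X_{n,m}$, so it is small. Thus $P$ is also closed under cotensors.

Model structures of the following kind go back to Chorny and Dwyer [CD]; see also [CL].

**Lemma 4.1.** *The category $P$ inherits a proper, stable, spectral model structure from $\widehat P$. The ∞-category $\mathcal P=P_\infty$ is the full subcategory of $\widehat P_\infty$ on those $T$ for which all the presheaves $\pi_nT$ are small. It is generated under small colimits by the shifts of the objects $y_a\cdot\mathbb S$.*

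*Proof.* Let $X\to Y$ be a map in $P$, and let $k:K\to K'$ be a generating cofibration of $\mathrm{Sp}^\Sigma$. The presheaf of commutative squares from $k$ to $X(-)\to Y(-)$ is small, so it has a small generating set. Attach a cell $y_a\cdot k$ for each generator and each $k$, and repeat $\omega$ times. This factors the map within $P$ as a small relative cell complex followed by a pointwise trivial fibration. The same argument applies to the generating trivial cofibrations. The remaining axioms, properness and the pushout-product axiom are inherited.

The inclusion $P\subset\widehat P$ preserves cofibrant objects, fibrant objects and simplicial mapping spaces. So $\mathcal P\to\widehat P_\infty$ is fully faithful. Its image is closed under shifts, cofibres and small sums. The cell structures give the statement about generation.

If $X\in P$ is fibrant, then $\pi_nX$ is a finite colimit of finite limits of the $X_{k,m}$, so it is small. Conversely, suppose that all $\pi_nT$ are small. Choose a map $X^{(0)}\to T$, surjective on all $\pi_n$, from a small sum of shifts of objects $y_a\cdot\mathbb S$. Given $X^{(r)}\to T$ with $X^{(r)}\in\mathcal P$, the kernels of $\pi_nX^{(r)}\to\pi_nT$ are small by (P1). Cone off small generating sets of these kernels to obtain $X^{(r+1)}\to T$. Then $T\simeq\mathrm{colim}_rX^{(r)}$ lies in $\mathcal P$. ∎

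By (P2), $h$ takes values in $\mathcal P$. The functor $\mathrm{Map}(X,h(-))$ is corepresented by $\Sigma^npa$ when $X=\Sigma^ny_a\cdot\mathbb S$. Since $\mathcal C$ is cocomplete, it is therefore corepresentable for every $X\in\mathcal P$. Thus $h$ has a left adjoint
$$L:\mathcal P\to\mathcal C.$$
This functor is exact, and $Lh\simeq\mathrm{id}$ by (P3). Call $X$ *local* if it is in the essential image of $h$, and *acyclic* if $LX=0$.

The next step is a stable form of Bousfield–Friedlander localization [BF].

**Proposition 4.2.** *The category $P$ has a proper spectral model structure $N$ with the same cofibrations. Its weak equivalences are the maps inverted by $L$, and its fibrations are the pointwise fibrations with local fibre. Moreover $N_\infty\simeq\mathcal C$.*

*Proof.* The retract and two-out-of-three axioms are clear. An object that is both local and acyclic is zero, so $N$ and $P$ have the same trivial fibrations. This gives one lifting axiom and one factorization. A cofibration is trivial in $N$ exactly when its cofibre is acyclic, so Lemma 2.1 gives the other lifting axiom.

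Let $A\to Y$ have fibre $T$ in $\mathcal P$. Let $T'$ be the fibre of $T\to hLT$, which is acyclic. Let $X$ be the cofibre of $T'\to A$. We obtain a factorization $A\to X\to Y$ in $\mathcal P$. The first map has acyclic cofibre, and the second has fibre $hLT$. By (F2), this factorization is represented by a cofibration followed by a pointwise fibration. This is the remaining factorization.

Pushouts along cofibrations and pullbacks along fibrations are pushouts and pullbacks in $\mathcal P$. Since $L$ is exact, $N$ is proper. Since $L$ is a reflective localization, $N_\infty\simeq\mathcal C$.

Only one case of the pushout-product axiom is new. Let $i$ be a cofibration with acyclic cofibre $C$, and let $k$ be a cofibration of symmetric spectra with cofibre $K$. Their pushout product has cofibre $C\wedge K$. The functor $L(C\wedge-):\mathrm{Sp}\to\mathcal C$ preserves colimits and kills $\mathbb S$, so it is zero. Hence $C\wedge K$ is acyclic. ∎

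For the presentation $\mathbb S:\ast\to\mathrm{Sp}$, this construction gives $N=\mathrm{Sp}^\Sigma$.

## 5. Stable frames on large diagrams

Let $D$ be a stable model category, with localization functor $\gamma:D\to D_\infty$. Let $\mathcal A$ be any ranked category. Its matching categories are small, so the usual induction on degree [Ho1, §5.1] gives a Reedy model structure on $M=D^{\mathcal A}$. The cofibrations and weak equivalences are defined pointwise, and every fibration is a pointwise fibration.

**Lemma 5.1.** *The functor $M_\infty\to\mathrm{Fun}(\mathcal A,D_\infty)$ is an equivalence. In particular, $M$ is stable.*

*Proof.* We first prove an extension statement. Let $\mathcal J$ be a ranked category, and let $\mathcal J_0$ be a full subcategory containing the target of every morphism whose source it contains. Suppose we are given a functor $t:\mathcal J\to D_\infty$, a Reedy fibrant diagram $X:\mathcal J_0\to D$, and an equivalence $\theta:t|_{\mathcal J_0}\to\gamma X$. We claim that $X$ and $\theta$ extend to $\mathcal J$, with $X$ still Reedy fibrant.

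Adjoin the missing objects one at a time in order of degree, taking unions at limit stages. On nerves, adjoining $j$ attaches $K^\triangleleft$ along the matching category $K=\mathrm{el}(\partial^j)$. The diagram $X|_K$ is Reedy fibrant. So $\lim_KX$ is fibrant, and it is a limit in $D_\infty$ by (F1).

The cone $t|_{K^\triangleleft}$ and the equivalence $\theta$ determine a map $t(j)\to\gamma\lim_KX$. Represent it by a fibration $X(j)\to\lim_KX$. This extends $X$. By the universal property of the limit, the cones $t|_{K^\triangleleft}$ and $\gamma X|_{K^\triangleleft}$ are equivalent over $\theta|_K$. Restriction along $K\subset K^\triangleleft$ induces Kan fibrations on spaces of natural transformations. So this equivalence can be chosen to extend $\theta|_K$ strictly, which proves the claim.

Now apply the dual of (F3) to the fibrant objects of $M$. The functor to $\mathrm{Fun}(\mathcal A,D_\infty)$ preserves the terminal object and pullbacks along fibrations, and it inverts exactly the weak equivalences. The last hypothesis is the extension statement for $\mathcal A\times\{1\}\subset\mathcal A\times[1]$. Here $(a,1)$ has degree $2\cdot\deg a$, and $(a,0)$ has degree $2\cdot\deg a+1$. ∎

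The next lemma uses the idea of cofibrant desuspensions from [SS2].

**Lemma 5.2.** *Let $\mathcal V,\mathcal W\in\{\mathrm{Sp}^{\mathbb N},\mathrm{Sp}^\Sigma\}$. There is a simplicial left Quillen functor $\mathcal V\to\mathcal W$ sending $\mathbb S$ to an object weakly equivalent to $\mathbb S$. Any two such functors are joined by a zigzag of natural weak equivalences of such functors.*

*Proof.* Let $\mathcal F\subset\mathcal V$ be the full subcategory, enriched in pointed simplicial sets, on the free spectra generated by $S^0$ in levels $n\ge0$. Then $\mathcal V$ is the category of enriched presheaves on $\mathcal F$. So simplicial left adjoints $\mathcal V\to\mathcal W$ correspond to enriched functors $Z:\mathcal F\to\mathcal W$. The right adjoint sends $B$ to the spectrum of simplicial mapping spaces from $Z_n$ to $B$.

The adjunction is Quillen if and only if all $Z_n$ are cofibrant and all maps $Z_{n+1}\wedge S^1\to Z_n$ are weak equivalences. Necessity is clear. Conversely, under these conditions the right adjoint preserves trivial fibrations, and it sends fibrations between fibrant objects to level fibrations of $\Omega$-spectra. This suffices by [Hir, 8.5.4]. A pointwise weak equivalence between two such $Z$ is a natural weak equivalence, as one checks on the right adjoints.

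Let $B$ be a fibrant replacement of $\mathbb S$ in $\mathcal W$. Its enriched right Kan extension from level $0$ is $\Omega^\bullet B:n\mapsto\Omega^nB$. Let $Z$ be pointwise cofibrant, with a weak equivalence $Z_0\to B$. By stability, the adjoint map $Z\to\Omega^\bullet B$ is a pointwise weak equivalence exactly when all $Z_n\wedge S^n\to Z_0$ are weak equivalences. By stability again, this holds exactly when $Z$ is left Quillen.

Thus a projective cofibrant replacement $Z\to\Omega^\bullet B$, chosen to be a trivial fibration, gives existence. Any other $Z'$ as in the statement admits a pointwise weak equivalence to $\Omega^\bullet B$. A projective cofibrant replacement of $Z'$ therefore maps to both $Z'$ and $Z$ by pointwise weak equivalences. ∎

**Proposition 5.3.** *Let $\mathcal G\subset\mathrm{Fun}(\mathcal A,D_\infty)$ be a full subcategory closed under equivalences and finite colimits. Let $\mathcal V$ be $\mathrm{Sp}^{\mathbb N}$ or $\mathrm{Sp}^\Sigma$. Let $\mathcal B(\mathcal V)$ be the category of functors $\Phi:\mathcal A\to Q(\mathcal V,D)$ for which $a\mapsto\Phi_a(\mathbb S)$ lies in $\mathcal G$. Then evaluation at $\mathbb S$ induces an equivalence*
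$$\mathcal B(\mathcal V)[W^{-1}]\simeq\mathcal G,$$
*where $W$ is defined pointwise in $\mathcal A$.*

*Proof.* Lemma 5.2 gives left Quillen functors in both directions between $\mathrm{Sp}^{\mathbb N}$ and $\mathrm{Sp}^\Sigma$. Their composites are joined to the identities by natural weak equivalences. Precomposition with them identifies the two localizations, compatibly with evaluation at $\mathbb S$. So we may take $\mathcal V=\mathrm{Sp}^{\mathbb N}$.

By (F6), applied pointwise, an object of $\mathcal B=\mathcal B(\mathcal V)$ is a sequence of frames $X_n$ in $M$ with weak equivalences $\Sigma X_{n+1}\to X_n$ and with $X_0^0\in\mathcal G$.

Declare the levelwise Reedy cofibrations to be the cofibrations. By the gluing lemma, $\mathcal B$ is closed under pushouts along cofibrations. The functors $\Phi_a(-\wedge\Delta^1_+)$ provide a cylinder on $\Phi$. So $\mathcal B$ is a category of cofibrant objects. Evaluation preserves the initial object and pushouts along cofibrations. By stability and induction on $n$, it inverts exactly the levelwise weak equivalences.

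It remains to check the last hypothesis of (F3). Let $\mathcal H\subset\mathrm{Ho}(M^\Delta)$ be the full subcategory of frames. Evaluation in cosimplicial degree $0$ is left adjoint to the constant diagram functor. Both functors preserve weak equivalences, and the unit is a weak equivalence on frames. Since cofibrant replacements of constant diagrams are frames, we get $\mathcal H\simeq\mathrm{Ho}(M)$. The formula for $(\Sigma X)^0$ identifies $\Sigma$ with suspension. So $\Sigma$ is an autoequivalence of $\mathcal H$.

Let $X\in\mathcal B$, and let $X_0^0\to t$ be a map in $\mathcal G$. By Lemma 5.1 and the preceding paragraph, it is represented by a map $X_0\to Y_0$ to a Reedy fibrant frame.

Suppose that $X_n\to Y_n$ has been constructed. Since $\Sigma$ is an autoequivalence of $\mathcal H$, there are a Reedy cofibration $X_{n+1}\to Y_{n+1}$ to a Reedy fibrant frame and a weak equivalence $s:\Sigma Y_{n+1}\to Y_n$ such that the two composites
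$$\Sigma X_{n+1}\to\Sigma Y_{n+1}\xrightarrow{s}Y_n,\qquad \Sigma X_{n+1}\to X_n\to Y_n$$
are homotopic. The map $\Sigma X_{n+1}\to\Sigma Y_{n+1}$ is a cofibration between cofibrant objects, and $Y_n$ is fibrant. By homotopy extension, we can change $s$ within its homotopy class so that the composites are equal.

Induction gives a map $X\to Y$ in $\mathcal B$ representing $X_0^0\to t$. Now (F3) applies. ∎

## 6. Proof of Theorem A(1)

A functor $F\in Q(P,D)$ determines $\Phi:\mathcal A\to Q(\mathrm{Sp}^\Sigma,D)$ by $\Phi_a(K)=F(y_a\cdot K)$. Conversely, given $\Phi$, define
$$G:D\to\widehat P$$
by letting $d\mapsto(Gd)(a)$ be the right adjoint of $\Phi_a$. The functor $G$ preserves limits, fibrations and trivial fibrations. It need not take values in $P$.

Every $X\in P$ is the coend of $y_a\cdot X(a)$ over $\mathcal A_{<\alpha}$, for all sufficiently large $\alpha$. The corresponding coend $FX$ of the objects $\Phi_a(X(a))$ therefore satisfies
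$$D(FX,d)\cong\widehat P(X,Gd).\tag{1}$$
By (1), $F$ is a pre-Quillen functor. These two constructions are mutually inverse equivalences
$$Q(P,D)\simeq\mathrm{Fun}(\mathcal A,Q(\mathrm{Sp}^\Sigma,D)).\tag{2}$$

The derived functor $\bar F:\mathcal P\to D_\infty$ preserves pushouts and small sums, hence all small colimits. By the generation statement of Lemma 4.1, the weak equivalences on the two sides of (2) correspond. Since $F$ preserves cylinders on cofibrant objects, (1) also gives
$$[FA,d]\cong[A,Gd]\qquad(A\in P\text{ cofibrant},\ d\in D\text{ fibrant}).\tag{3}$$

**Lemma 6.1.** *A functor $F\in Q(P,D)$ lies in $Q(N,D)$ if and only if $\bar F$ kills the acyclic objects.*

*Proof.* Necessity is clear. Conversely, let $i$ be a cofibration with acyclic cofibre $C$, and let $q$ be a fibration in $D$ with fibre $k$. Then $k$ is fibrant, and $Gq$ is a fibration with fibre $Gk$. By (3), $[\Sigma^nC,Gk]=0$ for all $n\in\mathbb Z$. Lemma 2.1, applied in $\widehat P$, shows that $i$ lifts against $Gq$. By (1), $Fi$ lifts against $q$. So $Fi$ is a trivial cofibration. ∎

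**Lemma 6.2.** *Restriction along $a\mapsto y_a\cdot\mathbb S$ is a fully faithful functor $\mathrm{Fun}^{cc}(\mathcal P,D_\infty)\to\mathrm{Fun}(\mathcal A,D_\infty)$.*

*Proof.* For a small category $I$, consider
$$\mathrm{Fun}^{cc}(\mathrm{Fun}(I^{op},\mathrm{Sp}),D_\infty)\to\mathrm{Fun}^{cc}(\mathrm{Fun}(I^{op},\mathcal S),D_\infty)\simeq\mathrm{Fun}(I,D_\infty).$$
The equivalence is [HTT, 5.1.5.6]. All the colimit-preserving functors here have right adjoints, because $D_\infty$ is locally small [HTT, 5.5.2.9 and 5.5.2.10]. On right adjoints, the first arrow is composition with $\Omega^\infty$. It is therefore fully faithful by (F4).

The ∞-category $\mathcal P$ is the increasing union of the full subcategories $\mathrm{Fun}(\mathcal A_{<\alpha}^{op},\mathrm{Sp})$, embedded by left Kan extension. Each is closed under small colimits, and every small diagram lies in one of them. So the functor in the lemma is the limit over $\alpha$ of fully faithful functors, and it is fully faithful. ∎

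Composition with $L$ identifies $\mathrm{Fun}^{cc}(\mathcal C,D_\infty)$ with the full subcategory of $\mathrm{Fun}^{cc}(\mathcal P,D_\infty)$ on the functors killing acyclic objects. By Lemma 6.2, it is equivalent to its essential image $\mathcal G\subset\mathrm{Fun}(\mathcal A,D_\infty)$. This image is closed under finite colimits, since these are computed pointwise.

By Lemmas 6.1 and 6.2, the equivalence (2) restricts to $Q(N,D)\simeq\mathcal B(\mathrm{Sp}^\Sigma)$ for this $\mathcal G$. Proposition 5.3 now says that the composite
$$Q(N,D)[W^{-1}]\to\mathrm{Fun}^{cc}(\mathcal C,D_\infty)\xrightarrow{\ \simeq\ }\mathcal G$$
is an equivalence. Hence the first arrow is an equivalence. ∎

## 7. Proof of Theorem A(2)

Let $F\in Q(N,D)$, and suppose that $\mathbf LF:\mathcal C\to D_\infty$ has a right adjoint $g$. Keep the functor $G$ of §6.

**Lemma 7.1.** *If $d$ is fibrant, then $Gd$ is pointwise weakly equivalent to an object of $P$.*

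*Proof.* The functor $\bar F\simeq\mathbf LF\circ L$ has right adjoint $hg$. Choose a cofibrant and fibrant $X\in P$ representing $hg(d)$, and a map $FX\to d$ representing the counit. By (3), the corresponding map $X\to Gd$ induces bijections $[A,X]\cong[FA,d]\cong[A,Gd]$ for all cofibrant $A\in P$. Taking for $A$ the shifts of the objects $y_a\cdot\mathbb S$ shows that it is a pointwise weak equivalence. ∎

Let $E$ be the comma category whose objects are triples $(X,d,FX\to d)$ with $X\in P$ and $d\in D$. We write them as $(X,d)$. By (1), the structure map can also be viewed as a map $X\to Gd$. The category $E$ is pointed and satisfies our size conventions. It has small limits and colimits, computed componentwise.

Call a map $(X,d)\to(X',d')$:

* a *weak equivalence* if $d\to d'$ is one;
* a *cofibration* if $X\to X'$ and $FX'\sqcup_{FX}d\to d'$ are cofibrations;
* a *fibration* if $d\to d'$ is a fibration, $X\to X'$ is a pointwise fibration, and $X\to X'\times_{Gd'}Gd$ is a pointwise weak equivalence.

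**Proposition 7.2.** *These classes form a model structure on $E$.*

*Proof.* The retract and two-out-of-three axioms are clear. Fibrations compose because $\widehat P$ is right proper.

If $d\to d'$ is a trivial fibration, then so is $X'\times_{Gd'}Gd\to X'$. It follows that the trivial fibrations of $E$ are exactly the maps whose two components are trivial fibrations. Also, the $D$-component of a cofibration is a cofibration, because $F$ preserves cofibrations.

*Cofibrations and trivial fibrations.* To lift a cofibration $(A,b)\to(A',b')$ against a trivial fibration, first lift in $P$. Then lift in $D$ against $FA'\sqcup_{FA}b\to b'$. To factor a map $(A,b)\to(X,d)$, first factor $A\to A'\to X$ and then factor $FA'\sqcup_{FA}b\to b'\to d$. In each case use a cofibration followed by a trivial fibration.

*Trivial cofibrations lift against fibrations.* Consider a lifting problem of a trivial cofibration $(A,b)\to(A',b')$ against a fibration $(X,d)\to(X',d')$. Put $Z=X'\times_{Gd'}Gd$.

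The map $b\to b'$ is a trivial cofibration, so there is a lift $\ell:b'\to d$. It induces a map $r:A'\to Z$ in $A/\widehat P/X'$. In this model category $A'$ is cofibrant, and $w:X\to Z$ is a weak equivalence of fibrant objects. So there is a map $s:A'\to X$ under $A$ and over $X'$ such that $r$ is homotopic to $ws$.

The homotopy can be realized on any good cylinder. Choose one inside $P$ by factoring
$$A'\sqcup_AA'\rightarrowtail I\xrightarrow{\ \sim\ }A',$$
and let $I\to Z$ be the homotopy.

Put $b_1=FA'\sqcup_{FA}b$ and $J=FI\sqcup_{FA}b$. The map $b_1\sqcup_bb_1\to J$ is a cofibration. Each end $b_1\to J$ is a trivial cofibration, since it is a pushout of $FA'\to FI$. Thus $J$ is a good cylinder on the cofibrant object $b_1$ of $b/D/d'$.

The composite $I\to Z\to Gd$ gives a homotopy $J\to d$ in $b/D/d'$. It runs from $\ell|_{b_1}$ to the map $m:b_1\to d$ determined by $FA'\xrightarrow{Fs}FX\to d$. Now $b_1\to b'$ is a cofibration, and $d$ is fibrant in $b/D/d'$. By homotopy extension, $m$ extends to a map $\ell':b'\to d$ under $b$ and over $d'$. The pair $(s,\ell')$ is a morphism of $E$ and solves the lifting problem.

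*The remaining factorization.* Given $(A,b)\to(X',d')$, factor $b\to d\to d'$ as a weak equivalence followed by a fibration. Let $k$ be the fibre of $d\to d'$. Then
$$Z=X'\times_{Gd'}Gd\to X'$$
is a fibration in $\widehat P$ with fibre $Gk$. By right properness, $Gk\to Z\to X'$ is a fibre sequence in $\widehat P_\infty$. The object $k$ is fibrant, so $Gk$ lies in $\mathcal P$ by Lemma 7.1. Since $\mathcal P$ is a stable subcategory, it is closed under extensions. Hence $Z$ lies in $\mathcal P$.

Apply (F2) to both $P$ and $\widehat P$. It shows that the object $A\to Z\to X'$ is isomorphic in $\mathrm{Ho}(A/\widehat P/X')$ to a cofibrant and fibrant object $X$ of $A/P/X'$. Since $Z$ is fibrant over $X'$, this isomorphism is represented by a pointwise weak equivalence $X\to Z$ under $A$ and over $X'$. Using the structure map $X\to Z\to Gd$, we obtain
$$(A,b)\to(X,d)\to(X',d').$$
This is a weak equivalence followed by a fibration. Finally, factor the first map as a cofibration followed by a trivial fibration. That cofibration is trivial by two-out-of-three. ∎

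Define $\iota(d)=(0,d)$ and $\lambda(X)=(X,FX)$. These functors are left adjoint to the two projections from $E$.

The projection $E\to D$ preserves fibrations and trivial fibrations. A map $\iota(d)\to(X,d')$ is a weak equivalence exactly when its adjoint $d\to d'$ is one. So $\iota$ is a Quillen equivalence, and $E$ is stable.

The functor $\lambda$ preserves cofibrations by definition. It sends trivial cofibrations of $N$ to weak equivalences, because $F$ does. So $\lambda:N\to E$ is left Quillen. The natural weak equivalence $(0,FX)\to(X,FX)$ gives $\mathbf L\iota\circ\mathbf LF\simeq\mathbf L\lambda$. This completes the proof of Theorem A. ∎

## 8. Proof of Corollary B

(1) Apply Theorem A to $\mathcal C=D_\infty$. By A(1), the identity of $D_\infty$ is the derived functor of some $F\in Q(N,D)$. In A(2), $\mathbf L\lambda$ is then an equivalence, so $\lambda$ is a Quillen equivalence.

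(3) Use the same $N$, and apply A(1) and A(2) to the given left adjoint $D_\infty\to D'_\infty$. Join the resulting cospan to the one from (1).

(2) The assignment is well defined by (F1) and surjective by Theorem A. It is injective by (3), applied to an equivalence.

(4) This is Proposition 5.3 with $\mathcal A=\ast$ and $\mathcal G=D_\infty$. ∎

**Remark.** Let $\sigma:\mathrm{Sp}^{\mathbb N}\to\mathrm{Sp}^\Sigma$ be left adjoint to the forgetful functor. For cofibrant $X\in N$, the functor $X\wedge\sigma(-)$ is a stable frame on $X$, naturally in $X$. So Lenhardt's pairing of $\mathrm{Ho}(N)$ with the stable homotopy category is the derived tensor product. Left Quillen functors respect his pairing [Len, §7]. His action on $\mathrm{Ho}(D)$ is therefore derived from the point-set action of symmetric spectra on the model $N$ of Corollary B(1).
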